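\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{condone}{Condition N1}
\newtheorem*{condtwo}{Condition N2}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathsf E}
\newcommand{\mP}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dis}{\mathrm{dis}}
\DeclareMathOperator{\pred}{pred}

\title{On Fisher Consistency of Separable Surrogate Losses for\\
Dynamic Treatment Regimes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

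\begin{document}
\maketitle

\begin{abstract}
A dynamic treatment regime can be learned by maximizing a surrogate for its
value over all stages at once. Laha, Chapagain, Cicherski and Sonabend-W (2025)
found necessary and sufficient conditions for a product of non-negative
single-stage surrogates to be Fisher consistent for this problem. We give a
short, self-contained proof of their characterization, for any number of stages
and treatments. Sufficiency follows from one elementary inequality and a
backward induction. Necessity follows from two families of deterministic
examples. The proof also shows that the outcomes need not be bounded, removes a
lower bound on the surrogates from the accompanying regret inequality, and
gives the exact conditions for strictly positive outcomes.
\end{abstract}

\noindent\emph{Keywords:} dynamic treatment regimes, Fisher consistency,
classification calibration, surrogate regret bounds.

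\section{Introduction}

The care of a chronically ill patient is a sequence of decisions, each informed
by the response to earlier ones. A dynamic treatment regime (DTR) is a rule for
making these decisions, and it is optimal if it maximizes the expected total
outcome \citep{murphy2003}. Direct search methods write this expectation as a
weighted probability that a sequence of classifications is correct, and then
replace the resulting product of indicators by a more tractable surrogate
\citep{zhao2015}. The surrogate is Fisher consistent if maximizing it in the
population leads to an optimal regime.

For a single classification problem, Fisher consistency is characterized by a
pointwise condition called calibration
\citep{zhang2004,bartlett2006,tewari2007}. With several stages this is not
enough, because the surrogate used at a later stage changes the weights seen by
the earlier ones. \citet{laha2024} constructed Fisher consistent surrogates for
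two stages and binary treatments. \citet{laha2025} then settled the question
for all products of non-negative single-stage surrogates: every factor must be
calibrated, and every factor after the first must have optimal value
proportional to the largest weight. This characterization, their Theorems 4.1
and 4.2, is the subject of the present paper.

Their proof is the only one known to us, and its sufficiency half uses more
than a dozen lemmas. The difficulty is that the surrogate multiplies a mistake
at a late stage by the weights it gave to the treatments chosen earlier. These
weights may vanish, so the original argument must show that they stay away from
zero along maximizing sequences, while the law of the patient's history changes
along the sequence.

\subsection{Main contributions}

\paragraph{A short proof.}
We avoid this difficulty by proving a calibration inequality for a \emph{pair}
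of weight vectors $p\le q$ (Lemma~\ref{lem:key}). In its application, $p$ holds
the surrogate values actually obtained from the later stages, and $q$ is an
upper bound that does not depend on the regime. One inequality then accounts
both for a wrong choice now and for a loss incurred later, so it can be iterated
backward for a fixed regime. We recover both directions of the characterization
in full (Theorems~\ref{thm:suff} and~\ref{thm:nec}). Nothing is used beyond
conditional expectation and dominated convergence.

\paragraph{Consequences of the proof.}
Sufficiency holds for integrable outcomes, whereas \citet{laha2025} assumed
boundedness and asked whether it could be dropped. Their linear regret bound
holds with a constant that is always positive (Proposition~\ref{prop:linear}).
They also asked whether their conditions remain necessary when only strictly
positive outcomes are allowed. The answer is no, and
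Proposition~\ref{prop:positive} gives the small modification required.

\paragraph{Organization.}
Section~\ref{sec:setup} sets up the problem, and Section~\ref{sec:main} states
the results. Section~\ref{sec:related} identifies the ideas taken from earlier
work, and Section~\ref{sec:discussion} concludes. Complete proofs are in the
Supplement that follows.

\subsection{Notation}

We write $[k]=\{1,\dots,k\}$, $\one$ for a vector of ones, $e_j$ for the $j$th
unit vector, and $1[\cdot]$ for an indicator. Inequalities between vectors are
entrywise. For $x\in\RR^k$, $\pred(x)$ is the largest index at which $x$ attains
its maximum. Empty products equal one, $\sup\emptyset=-\infty$, and
$0\cdot\infty=0$. Relations between random variables hold almost surely.

\section{Mathematical setup}\label{sec:setup}

There are $T\ge1$ stages. At stage $t$ we observe covariates $O_t$, then a
treatment $A_t\in[k_t]$, where $k_t\ge2$, and then an outcome $Y_t$. The history
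before $A_t$ is $H_t=(O_1,A_1,Y_1,\dots,O_t)$. We write $H_{T+1}$ for the whole
trajectory, $\PP$ for its law, $R=\sum_{t}Y_t$ for the total outcome, and
$\pi_t(a\mid H_t)=\PP(A_t=a\mid H_t)$ for the propensity scores. We consider
three classes of laws, $\mP_0\subset\mP_1\subset\mP_2$.
\begin{itemize}
\item $\mP_0$ is defined by Assumptions I--V of \citet{laha2025}. The propensity
scores are bounded away from zero, the causal assumptions of consistency and
sequential ignorability hold, and each $Y_t$ lies between two positive
constants.
\item $\mP_1$ is defined in the same way, except that the $Y_t$ need only be
bounded and non-negative.
\item $\mP_2$ consists of all laws with positive propensity scores, $R\ge0$, and
$\E[R/\prod_t\pi_t(A_t\mid H_t)]<\infty$.
\end{itemize}

\subsection{Construction of the surrogate problem}

Let $\F$ be the set of scores $f=(f_1,\dots,f_T)$, where $f_t$ is a Borel
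function of $H_t$ with values in $\RR^{k_t}$. The regime defined by $f$ gives
treatment $\pred(f_t(H_t))$ at stage $t$. Throughout, $\psi$ is a non-negative
separable surrogate, meaning that
\[
\psi(x_1,\dots,x_T;a_1,\dots,a_T)=\prod_{t=1}^T\phi_t(x_t;a_t)
\]
for some Borel functions $\phi_t:\RR^{k_t}\times[k_t]\to[0,\infty)$. Its value
function and optimal value are
\begin{equation}\label{eq:value}
V^\psi(f)=\E\left[R\prod_{t=1}^T
\frac{\phi_t(f_t(H_t);A_t)}{\pi_t(A_t\mid H_t)}\right],
\qquad V^\psi_*=\sup_{f\in\F}V^\psi(f)\in[0,\infty].
\end{equation}
When every factor is $\phi_\dis(x;a)=1[a=\pred(x)]$, we write $V(f)$ and $V_*$
instead. The causal assumptions serve only to identify $V(f)$ with the mean
outcome under the regime; they play no part in the proofs.

\begin{definition}
The surrogate $\psi$ is \emph{Fisher consistent} with respect to a class $\mP$
if, for all $\PP\in\mP$ and all sequences $f^m\in\F$, the convergence
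$V^\psi(f^m)\to V^\psi_*$ implies $V(f^m)\to V_*$.
\end{definition}

\section{Necessary and sufficient conditions for Fisher consistency}
\label{sec:main}

\subsection{Single-stage setting}

For $\phi:\RR^k\times[k]\to[0,\infty)$ with $k\ge2$, and weights
$p\in\RR^k_{\ge0}$, let
\[
\Psi(x;p)=\sum_{i=1}^kp_i\,\phi(x;i),\qquad
\Psi^*(p)=\sup_{x\in\RR^k}\Psi(x;p).
\]
Both are non-decreasing and positively homogeneous in $p$. We add a subscript
$t$ when $\phi=\phi_t$. The first condition of \citet{laha2025} is calibration.

\begin{condone}
For every $p\in\RR^k_{\ge0}$,
\begin{equation}\label{eq:N1}
\sup\{\Psi(x;p):\ p_{\pred(x)}<\max(p)\}<\Psi^*(p).
\end{equation}
\end{condone}

Our main tool is the following consequence of this condition.

\begin{lemma}\label{lem:key}
Suppose $\phi$ satisfies Condition N1. Then $\phi$ is bounded and not
identically zero, and there is a Borel function
$\gamma_\phi:\RR^k_{\ge0}\to(0,\infty)$ such that
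\begin{equation}\label{eq:key}
\Psi^*(q)-\Psi(x;p)\ \ge\ \gamma_\phi(q)\,\bigl(\max(q)-p_{\pred(x)}\bigr)
\qquad\text{for all }x\in\RR^k\text{ and }0\le p\le q.
\end{equation}
On multiples of $\one$, the function $\gamma_\phi$ takes the constant value
\begin{equation}\label{eq:kappa}
\kappa_\phi=\Psi^*(\one)-\sup_{x\in\RR^k}\sum_{i\ne\pred(x)}\phi(x;i)>0.
\end{equation}
\end{lemma}

\subsection{Multi-stage setting}

The second condition of \citet{laha2025} asks that $\Psi^*$ agree, up to scale,
with its counterpart for $\phi_\dis$.

\begin{condtwo}
There is $C_\phi>0$ such that $\Psi^*(p)=C_\phi\max(p)$ for all
$p\in\RR^k_{\ge0}$.
\end{condtwo}

\begin{theorem}[Sufficient conditions]\label{thm:suff}
Suppose that
\begin{itemize}
\item[\textup{F1.}] $\phi_1,\dots,\phi_T$ satisfy Condition N1, and
\item[\textup{F2.}] $\phi_2,\dots,\phi_T$ satisfy Condition N2.
\end{itemize}
Then $\psi$ is Fisher consistent with respect to $\mP_2$, and hence with respect
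to $\mP_1$ and $\mP_0$.
\end{theorem}

\begin{theorem}[Necessary conditions]\label{thm:nec}
If $\psi$ is Fisher consistent with respect to $\mP_1$, then \textup{F1} and
\textup{F2} hold.
\end{theorem}

The $\mP_0$ case of Theorem~\ref{thm:suff} is Theorem 4.1 of \citet{laha2025},
and Theorem~\ref{thm:nec} is their Theorem 4.2.

\paragraph{Proof outline.}
Under F2, dynamic programming for the surrogate produces the true optimal values
at stages $2,\dots,T$. At these stages $\Psi_t^*$ depends only on the largest
weight, so we may raise all weights to that level at no cost.
Lemma~\ref{lem:key} then applies with the fixed constant $\kappa_{\phi_t}$, and
these constants multiply in a backward induction. At stage one the multiplier
is random. It is positive and does not depend on $f$, which suffices. For
necessity, an outcome that depends only on $A_t$ forces N1 at stage $t$. If N2
fails at a stage $t\ge2$, the surrogate undervalues some choice at that stage,
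and at stage one it prefers a guaranteed outcome that is truly smaller.

\medskip
If the first factor also satisfies N2, the same induction gives a linear bound.

\begin{proposition}\label{prop:linear}
Suppose every $\phi_t$ satisfies Conditions N1 and N2. For all $\PP\in\mP_2$ and
$f\in\F$,
\[
V^\psi_*-V^\psi(f)\ \ge\
\Bigl(\prod_{t=1}^T\kappa_{\phi_t}\Bigr)\bigl(V_*-V(f)\bigr).
\]
\end{proposition}

The constant in the corresponding bound of \citet[Section 4]{laha2025} is at most
$\prod_t J_t$, where $J_t=\inf_x\phi_t(x;\pred(x))$ may be zero. By
\eqref{eq:kappa}, $\kappa_{\phi_t}$ is positive and at least $J_t$.

\subsection{Strictly positive outcomes}

\citet{laha2025} suggested that Theorem~\ref{thm:nec} might hold with $\mP_0$ in
place of $\mP_1$. The exact conditions for $\mP_0$ are slightly weaker than F1
and F2.

\begin{proposition}\label{prop:positive}
The surrogate $\psi$ is Fisher consistent with respect to $\mP_0$ if and only if
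\textup{F2} holds and every $\phi_t$ satisfies \eqref{eq:N1} for all $p$ with
strictly positive entries.
\end{proposition}

\begin{example}
Let $k_1=2$, and let $(\phi_1(x;1),\phi_1(x;2))$ equal $(2,1)$, $(2,0)$ or
$(1,2)$ according as $x_1>x_2$, $x_1=x_2$ or $x_1<x_2$. Take $\phi_t=\phi_\dis$
for $t\ge2$. The supremum of $\Psi_1(x;p)$ is $2p_1+p_2$ over $\{\pred(x)=1\}$
and $\max(2p_1,\,p_1+2p_2)$ over $\{\pred(x)=2\}$. Hence \eqref{eq:N1} holds for
strictly positive $p$ and fails at $p=(1,0)$. So $\psi$ violates F1 but is
Fisher consistent with respect to $\mP_0$. Taking $T=1$ shows that the necessity
part of Lemma 4.1 of \citet{laha2025}, which is stated for $\mP_0$, should be
read with $\mP_1$. Their Theorems 4.1 and 4.2 are unaffected.
\end{example}

\section{Comparison with related literature}\label{sec:related}

\paragraph{Comparison with \citet{laha2025}.}
The characterization is theirs, and we reuse three of their devices, with
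proofs included here. The first is the backward recursion for surrogate values.
The second is to apply N1 to a weight vector in which a maximal entry has been
set to zero; they use this to bound individual surrogate weights. The third is
the use of covariate-free laws for necessity.

The new step is to interpolate between that modified vector and the original
one, which gives \eqref{eq:key}. It replaces the convex calibration function of
\citet{zhang2004}, three lemmas that keep $\phi_t(x;\pred(x))$ away from zero,
and a forward induction that uses changes of measure and almost surely
convergent subsequences. For the necessity of N2, they compare two arbitrary
weight vectors, deduce that $\Psi_t^*$ is a function of the maximum, and then
identify that function. We compare one weight vector with a constant vector,
which gives N2 at once.

\paragraph{Surrogate regret bounds.}
Passing from pointwise calibration to consistency under an integrable bound is
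a standard argument; see \citet{steinwart2007}. Pointwise regret inequalities
with covariate-dependent multipliers are studied by \citet{mao2024}. For
adaptive inference in classification, \citet{liu2026} use a backward induction
in which stagewise calibration constants multiply. When $T=1$ and $\phi_1$ is
the softmax function, $\kappa_{\phi_1}=1/k_1$, and Proposition~\ref{prop:linear}
is a weighted form of the known linear bound for the mean absolute error loss
\citep{mao2023}.

\section{Discussion}\label{sec:discussion}

The proof separates the roles of the two conditions. Condition N2 makes the
surrogate pass the correct optimal values backward, while Condition N1 makes it
register any shortfall along the treatments actually chosen. The only
properties of $\pred$ used are that it is Borel and takes every value in $[k]$.
Both theorems therefore hold for any link with these properties, including
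angle-based links. We have not considered the results of \citet{laha2025} on
concave surrogates or on rates of estimation.

\bigskip
\begin{center}\Large\bfseries Supplementary Material\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

Section~\ref{sup:prep} proves Lemma~\ref{lem:key} and the dynamic programming
formulas. Sections~\ref{sup:suff} and~\ref{sup:nec} prove sufficiency and
necessity. Section~\ref{sup:pos} treats strictly positive outcomes and is not
needed for the two theorems.

\section{Proof preparation}\label{sup:prep}

\subsection{Proof of Lemma~\ref{lem:key}}

The left side of \eqref{eq:N1} cannot be $+\infty$. Taking $p=\one-e_j/2$ shows
that $\phi$ is bounded on $\{\pred(x)=j\}$ for each $j$, so $\phi$ is bounded.
For $p=e_i$ the left side is non-negative, so $\Psi^*(e_i)>0$. Hence
$\Psi^*(q)>0$ for every non-zero $q\ge0$.

Fix such a $q$. For $j\in[k]$, put
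\[
q^{(j)}=\begin{cases}q-q_je_j&\text{if }q_j=\max(q),\\
q&\text{otherwise,}\end{cases}
\qquad
b_j(q)=\sup_{x:\,\pred(x)=j}\Psi(x;q^{(j)}).
\]
If $q^{(j)}\ne0$, then its $j$th entry is not maximal, and N1 gives
$b_j(q)<\Psi^*(q^{(j)})\le\Psi^*(q)$. If $q^{(j)}=0$, then
$b_j(q)=0<\Psi^*(q)$. Therefore
\begin{equation}\label{eq:gamma}
\gamma_\phi(q):=\frac{\Psi^*(q)-\max_jb_j(q)}{\max(q)}>0.
\end{equation}
This function is Borel, because $q\mapsto q^{(j)}$ is Borel and, $\phi$ being
bounded, the suprema are Lipschitz in the weights. It equals $\kappa_\phi$ on
positive multiples of $\one$. We set $\gamma_\phi(0)=\kappa_\phi$, noting that
\eqref{eq:key} is trivial when $q=0$.

Now let $0\le p\le q$, $j=\pred(x)$, and $\theta=1-p_j/\max(q)\in[0,1]$. Then
\[
p\le(1-\theta)q+\theta q^{(j)}.
\]
Indeed, the right side is $q$ if $q_j<\max(q)$, and otherwise it is $q$ with its
$j$th entry replaced by $p_j$. Since $\Psi(x;\cdot)$ is linear and
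non-decreasing,
\[
\Psi(x;p)\le(1-\theta)\Psi^*(q)+\theta b_j(q)
\le\Psi^*(q)-\gamma_\phi(q)\,\theta\max(q).
\]
This is \eqref{eq:key}, because $\theta\max(q)=\max(q)-p_j$. \qed

\subsection{Dynamic programming}

For a non-negative function $g$ of $H_{t+1}$, let $\cE_tg$ be the vector with
entries
\[
(\cE_tg)_a=\E[g\mid H_t,A_t=a]
=\frac{\E\bigl[g\,1[A_t=a]\mid H_t\bigr]}{\pi_t(a\mid H_t)},\qquad a\in[k_t].
\]
The map $\cE_t$ is linear and preserves almost sure inequalities. Starting from
$W_{T+1}=W^f_{T+1}=R$, define the optimal surrogate value from stage $t$ onward,
and the value achieved by $f$, by
\[
W_t=\Psi_t^*(\cE_tW_{t+1}),\qquad
W^f_t=\Psi_t\bigl(f_t(H_t);\cE_tW^f_{t+1}\bigr).
\]

\begin{lemma}\label{lem:dp}
Suppose $\PP\in\mP_2$ and the $\phi_t$ are bounded. Then each $W_t$ is
integrable, $0\le W^f_t\le W_t$, and
\[
V^\psi(f)=\E[W^f_1],\qquad V^\psi_*=\E[W_1].
\]
\end{lemma}

\begin{proof}
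Abbreviate $\pi_t(A_t\mid H_t)$ to $\pi_t$, and let $B$ bound all the $\phi_t$.
By the definition of $\cE_t$,
\[
\Psi_t(f_t(H_t);\cE_tg)
=\E\bigl[g\,\phi_t(f_t(H_t);A_t)/\pi_t\mid H_t\bigr],
\qquad
\Psi_t^*(\cE_tg)\le B\,\E[g/\pi_t\mid H_t].
\]
Iterating the identity gives $V^\psi(f)=\E[W_1^f]$. Iterating the inequality
bounds $W_t$ by the integrable variable
$B^{T-t+1}\E[R/\prod_{s\ge t}\pi_s\mid H_t]$. Monotonicity and backward
induction give $W^f_t\le W_t$, so $V^\psi_*\le\E[W_1]$.

For the reverse inequality, fix $\epsilon\in(0,1)$. For each $t$, choose
$x^1,x^2,\ldots$ so that the vectors $\phi_t(x^n;\cdot)$ are dense in
$\{\phi_t(x;\cdot):x\in\RR^{k_t}\}$. Let $f_t(H_t)$ be the first $x^n$ with
$\Psi_t(x^n;\cE_tW_{t+1})\ge(1-\epsilon)W_t$. This defines a Borel score, and
backward induction gives $W_1^f\ge(1-\epsilon)^TW_1$. Let $\epsilon\to0$.
\end{proof}

When every factor is $\phi_\dis$, we write $U$ in place of $W$. Thus
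\begin{equation}\label{eq:U}
U_t=\max(\cE_tU_{t+1}),\qquad
U^f_t=(\cE_tU^f_{t+1})_{\pred(f_t(H_t))},
\end{equation}
and Lemma~\ref{lem:dp} gives $V_*-V(f)=\E[U_1-U_1^f]$.

\section{Proofs of Theorem~\ref{thm:suff} and Proposition~\ref{prop:linear}}
\label{sup:suff}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
Fix $\PP\in\mP_2$ and $f\in\F$. The $\phi_t$ are bounded by Lemma~\ref{lem:key},
so Lemma~\ref{lem:dp} applies. Multiplying a factor by a positive constant
affects neither the hypotheses nor the conclusion, so assume $C_{\phi_t}=1$ for
$t\ge2$. For these $t$ we then have $\Psi_t^*=\max$, $W_t=U_t$ and
$\kappa_{\phi_t}\in(0,1]$. Put
\[
\gamma_1=\gamma_{\phi_1}(\cE_1U_2),\qquad
\gamma_t=\kappa_{\phi_t}\quad(t\ge2).
\]
We claim that, for $t=T+1,T,\dots,1$,
\begin{equation}\label{eq:ind}
W_t-W^f_t\ \ge\ \gamma_t\cdots\gamma_T\,(U_t-U^f_t).
\end{equation}
Both sides vanish for $t=T+1$. Suppose \eqref{eq:ind} holds at $t+1$, and let
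$c=\gamma_{t+1}\cdots\gamma_T$, a constant in $(0,1]$. Since $W_{t+1}=U_{t+1}$,
the hypothesis reads $W^f_{t+1}\le(1-c)U_{t+1}+c\,U^f_{t+1}$. Write
$p=\cE_tW^f_{t+1}$ and $j=\pred(f_t(H_t))$. Applying $\cE_t$, taking the $j$th
entry and using \eqref{eq:U}, we get
\begin{equation}\label{eq:pj}
p_j\le(1-c)U_t+c\,U_t^f.
\end{equation}
Let $q=\cE_1U_2$ if $t=1$, and $q=U_t\one$ if $t\ge2$. In both cases
\[
0\le p\le\cE_tU_{t+1}\le q,\qquad \max(q)=U_t,\qquad
\Psi_t^*(q)=W_t,\qquad \gamma_{\phi_t}(q)=\gamma_t.
\]
Hence \eqref{eq:key} and \eqref{eq:pj} give
\[
W_t-W_t^f\ \ge\ \gamma_t\,(U_t-p_j)\ \ge\ \gamma_t\,c\,(U_t-U^f_t),
\]
which proves \eqref{eq:ind}.

Take $t=1$ and $\delta>0$. Use \eqref{eq:ind} on the event
$\{\gamma_1\ge\delta\}$, and $U_1-U_1^f\le U_1$ on its complement. By
Lemma~\ref{lem:dp},
\[
V_*-V(f)\ \le\
\frac{V^\psi_*-V^\psi(f)}{\delta\,\gamma_2\cdots\gamma_T}
+\E\bigl[U_1\,1[\gamma_1<\delta]\bigr].
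\]
The first term tends to zero along any sequence with $V^\psi(f^m)\to V^\psi_*$.
The second does not depend on $f$, and it tends to zero as $\delta\to0$ because
$\gamma_1>0$ and $U_1$ is integrable. Thus $V(f^m)\to V_*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Both sides scale linearly with each $\phi_t$, so assume $C_{\phi_t}=1$ for all
$t$. In the induction above we may now take $q=U_1\one$ and
$\gamma_1=\kappa_{\phi_1}$ at $t=1$ as well. Take expectations in
\eqref{eq:ind}.
\end{proof}

\section{Proof of Theorem~\ref{thm:nec}}\label{sup:nec}

Given $r:\prod_t[k_t]\to[0,\infty)$, let $\PP_r$ be the following randomized
trial. The covariates are constant, the treatments are independent and uniform,
$Y_t=\min(r)/T$ for $t<T$, and $Y_T$ is determined by $R=r(A_1,\dots,A_T)$. Then
$\PP_r\in\mP_1$, and $\PP_r\in\mP_0$ if $\min(r)>0$. The history reduces to the
past treatments, so \eqref{eq:value} becomes
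\begin{equation}\label{eq:finite}
V^\psi(f)=\sum_{a_1,\dots,a_T}r(a_1,\dots,a_T)
\prod_{s=1}^T\phi_s\bigl(f_s(a_1,\dots,a_{s-1});a_s\bigr).
\end{equation}

\paragraph{Step 1: necessity of Condition N1.}
Suppose \eqref{eq:N1} fails for $\phi_t$ at $p$. Put $p^t=p$ and $p^s=\one$ for
$s\ne t$, and take $r(a)=p_{a_t}=\prod_sp^s_{a_s}$. Summing out
$a_T,\dots,a_1$ in turn in \eqref{eq:finite} gives
$V^\psi_*\le\prod_s\Psi_s^*(p^s)$.

For each $s$, choose $x_s^m$ with $\Psi_s(x^m_s;p^s)\to\Psi^*_s(p^s)$. Since
\eqref{eq:N1} fails, we can arrange that $p_{\pred(x_t^m)}<\max(p)$ for all $m$.
The constant scores $f^m_s\equiv x^m_s$ satisfy
\[
V^\psi(f^m)=\prod_s\Psi_s(x_s^m;p^s)\ \longrightarrow\ \prod_s\Psi^*_s(p^s).
\]
This holds even if some suprema are infinite, because a factor whose supremum is
zero vanishes identically. Hence $V^\psi(f^m)\to V^\psi_*$. But
$V(f^m)=p_{\pred(x^m_t)}$ takes finitely many values, all smaller than
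$V_*=\max(p)$. This contradicts Fisher consistency, so F1 holds.

\paragraph{Step 2: necessity of Condition N2.}
By Step 1 and Lemma~\ref{lem:key}, each $\phi_s$ is bounded and non-zero.
Rescale so that $\Psi_s^*(\one)=1$ for all $s$. Fix $t\ge2$ and $p\ge0$.
Monotonicity gives $\Psi^*_t(p)\le\max(p)$. Suppose the inequality is strict.
Choose $c$ with $\Psi_t^*(p)<c<\max(p)$, and take
\[
r(a)=\begin{cases}p_{a_t}&\text{if }a_1=1,\\ c&\text{if }a_1\ne1.\end{cases}
\]
By the normalization, $W_s=W_{s+1}$ whenever $W_{s+1}$ is a function of $H_s$.
Thus only stages $t$ and $1$ change $W$, and
\[
\cE_1W_2=q:=\bigl(\Psi_t^*(p),c,\dots,c\bigr).
\]
Lemma~\ref{lem:dp} gives $V^\psi_*=\Psi_1^*(q)$ and $V^\psi(f)\le\Psi_1(f_1;q)$.
Let $V^\psi(f^m)\to V_*^\psi$. Since $q_1<\max(q)$, Condition N1 for $\phi_1$
forces $\pred(f_1^m)\ne1$ for all large $m$. For these $m$ we have
$V(f^m)=c<\max(p)=V_*$, contradicting Fisher consistency. Hence
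$\Psi_t^*(p)=\max(p)$, and F2 holds. \qed

\section{Proof of Proposition~\ref{prop:positive}}\label{sup:pos}

Suppose $\phi$ satisfies \eqref{eq:N1} for strictly positive weights. The choices
$p=\one-e_j/2$ show that $\phi$ is bounded and not identically zero. We check
that \eqref{eq:gamma} remains true for strictly positive $q$. If $q_j<\max(q)$,
then $b_j(q)<\Psi^*(q)$ by \eqref{eq:N1} at $q$. Otherwise, let $q'$ be $q$ with
its $j$th entry lowered to $\min(q)/2$. Then $q^{(j)}\le q'\le q$, and
\eqref{eq:N1} at $q'$ gives $b_j(q)<\Psi^*(q')\le\Psi^*(q)$. The rest of the
proof of Lemma~\ref{lem:key} is unchanged, so the lemma holds for strictly
positive $q$.

For $\PP\in\mP_0$, the proof of Theorem~\ref{thm:suff} uses only such $q$. This
proves sufficiency.

Conversely, run Steps 1 and 2 of Section~\ref{sup:nec} with strictly positive
$p$. The laws $\PP_r$ then lie in $\mP_0$, and the vector $q$ in Step 2 is
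strictly positive. We obtain \eqref{eq:N1} at every stage, and
$\Psi_t^*(p)=\Psi_t^*(\one)\max(p)$ for $t\ge2$, for all strictly positive $p$.
The latter identity extends to all $p\ge0$ because $\Psi^*_t$ is Lipschitz.
\qed

\end{document}
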